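# Decoupling of exotic Higgs multiplets from the Higgs boson couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the tree-level $hWW$ and $hZZ$ couplings in renormalizable Higgs sectors with $\rho=1$, for any number of multiplets of any isospin. Suppose that the quartic couplings respect perturbative unitarity, the electroweak vacuum is the global minimum, and all extra scalars are heavier than $M$. We prove that the contribution of isospin $T\ge1$ to these couplings falls at least as $M^{2-4T}$, whereas the known unitarity bounds fall as $M^{-2}$ for every $T$. The total relative deviation is at most $(496\ {\rm GeV}/M)^2+\mathcal O(M^{-4})$. Both the exponents and this coefficient are optimal. We also prove that, unless a physical scalar is massless at the tree level, a symmetry which protects $\rho=1$ and permits an enhanced coupling must contain the custodial symmetry.

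## I. Introduction

The scalar boson observed at the LHC [1] has a mass of about 125 GeV, and its couplings so far agree with the standard model (SM). These measurements leave the field content of the Higgs sector open. Future lepton colliders are expected to determine the $hVV$ couplings ($V=W,Z$) to better than one percent. It is therefore important to know how large a deviation heavy Higgs bosons can produce, and which multiplets can be responsible for it.

The rho parameter gives the first restriction on exotic multiplets, by which we mean those with isospin $T\ge1$. Their vacuum expectation values (VEVs) keep $\rho=1$ if there is a custodial symmetry [2], as in the Georgi-Machacek (GM) model [3] and its generalizations [4]. The septet with hypercharge $Y=2$ also keeps $\rho=1$ [5,6]. One can further adjust several VEVs or couplings so that their effects cancel [7,8].

Kanemura, Kikuchi and Yagyu [6] gave the ratio $c_{hVV}$ of the $hVV$ coupling to its SM value for general multiplets, and showed that it can exceed unity. They found deviations of order 0.1% with a single triplet, 30% in the GM model and 10% with a septet. Later work related the enhancement to the heavy mass $M$ through longitudinal gauge boson scattering. At large $M$, the bound of Grinstein et al. [9] gives $c_{hWW}-1\le(864\ {\rm GeV}/M)^2$ for general multiplets. That of Logan and Rentala [4] gives $(609\ {\rm GeV}/M)^2$ for custodial models. Harris and Logan [10] bounded the septet share of $m_W^2$ by $(225\ {\rm GeV}/M)^2$. All of these fall as $M^{-2}$, whatever the isospin.

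In this paper, we combine unitarity with the stability of the vacuum and treat all renormalizable potentials at once. We first determine the Higgs sectors in which a symmetry protects $\rho=1$. We then bound the contribution of each isospin to $c_{hVV}$, give models which attain the bounds, and discuss the event rates.

We will find that isospin $T$ decouples at least as $M^{2-4T}$, which is $M^{-10}$ for the septet, and that the optimal leading bound on $|c_{hVV}-1|$ is $(496\ {\rm GeV}/M)^2$. Such powers are suggested by operator counting for induced VEVs [5], and the leading effects of triplets and singlets are known [11,12]. What is new is a proof for arbitrary field content, trilinear couplings and mass hierarchies, with constants independent of all three. We also show that the powers fail if the vacuum is only metastable.

## II. The $hVV$ vertex

We collect all scalar fields into a canonically normalized real vector $\phi$. The potential is

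$$V=\ell\cdot\phi+\tfrac12m^2(\phi,\phi)+\tfrac16\mu(\phi,\phi,\phi)+\tfrac1{24}\lambda(\phi,\phi,\phi,\phi),\tag{1}$$

with gauge invariant symmetric tensors as coefficients. CP conservation is not assumed. Let $x$ be the electrically neutral vacuum and $H$ the scalar mass matrix there. The real antisymmetric $SU(2)_L$ generators $t_a$ are normalized by $\sum_at_a^2=-4T(T+1)$. The Nambu-Goldstone (NG) directions are $t_ax$.

Define operators $C_W$ and $C_Z$ which act on a multiplet $(T,Y)$, with $Q=T_3+Y$, as

$$C_W=2[T(T+1)-Y^2],\qquad C_Z=4Y^2 .\tag{2}$$

The gauge boson masses give

$$v^2=x\cdot C_Wx\simeq(246\ {\rm GeV})^2,\qquad v^2/\rho=x\cdot C_Zx .\tag{3}$$

Throughout, we assume that $\rho=1$ and that some doublet has a VEV, as the fermion masses require. Then $t_ax\cdot t_bx=v^2\delta_{ab}$.

Let $h$ be the neutral unit eigenvector of $H$ with mass $m_h\simeq125$ GeV. A subscript $T$ denotes the projection on all multiplets of isospin $T$, and $v_T=|x_T|$. The formula of Ref. [6] becomes

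$$c_{hVV}=\sum_Tc^{T}_{hVV},\qquad c^T_{hVV}=\frac{h_T\cdot C_Vx_T}{v}.\tag{4}$$

If only doublets and singlets have VEVs, then $|c_{hVV}|\le1$.

## III. The rho parameter

Let $K$ be a compact group of orthogonal transformations which contains the gauge group and leaves $V$ invariant. It need not be a symmetry of the gauge or Yukawa interactions. We call $\rho=1$ *natural* if it persists under every sufficiently small $K$-invariant change of the coefficients in Eq. (1).

**Result 1.** *Suppose that $\rho=1$ is natural and all physical scalars have positive squared masses. Then one of the following holds.*

*(i) Only doublets and singlets have VEVs.*

*(ii) The Lie algebra of $K$ acts on the span of the gauge orbit of $x$ as $su(2)_L\oplus su(2)_R$, and the diagonal $su(2)$ annihilates $x$.*

In case (ii) the VEVs lie in representations $(T,T)$, as in the generalized GM models. These are thus the only sectors in which an enhancement is natural. This is a converse of the custodial argument of Ref. [2]. The proof has three steps.

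First, let $O$ be the gauge orbit of $x$, $W$ its span, and $K_0$ the identity component of $K$. The orbit $K_0x$ consists of stationary points, so its tangent space at $x$ lies in the three-dimensional kernel of $H$. Hence $K_0x=O$, and $K_0$ acts on $O$ by isometries.

Since $t_ax\cdot t_bx=v^2\delta_{ab}$, the map $g\mapsto gx$ is a locally isometric covering of $O$ by a round sphere $SU(2)_L\simeq S^3$. The Killing fields of this sphere form $su(2)_L\oplus su(2)_R$. Hypercharge commutes with $su(2)_L$ and is therefore a nonzero element of $su(2)_R$. Because $su(2)$ has no two-dimensional subalgebra, the Lie algebra of $K$ acts on $O$, and hence on $W$, either as $su(2)_L\oplus su(2)_R$ or as the gauge algebra. The former is case (ii), since the stabilizer of a point of $S^3$ is a diagonal $su(2)$.

Second, suppose that it acts as the gauge algebra, and put $B=C_W-C_Z$. The irreducible $K_0$ representations in $W$ are then gauge multiplets. Their weights under the center of $K_0$ are $\pm Y\omega$, for one fixed $\omega\ne0$. If two of them are related by an element of $K$, their weights have equal length in a $K$-invariant metric, so they have the same $|Y|$. They also have equal dimension, so they have the same $T$ and the same value of $B$.

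We can therefore define a $K$-invariant symmetric operator $\tilde B$ which equals $B$ on $W$. It takes this common value on the isotypic components of all $K$ images of such a representation, and vanishes on the remaining components. Adding $\frac\eta2\phi\cdot\tilde B\phi$ to $V$ moves the vacuum by $-\eta H^{-1}Bx$ at first order. The inverse exists because $Bx$ is orthogonal to the NG directions. Equation (3) gives

$$\frac{d\rho}{d\eta}\Big|_{\eta=0}=-\frac{2}{v^2}\,Bx\cdot H^{-1}Bx .\tag{5}$$

This is strictly negative unless $Bx=0$. Every multiplet with a VEV must thus satisfy $T(T+1)=3Y^2$.

Third, this condition is the Pell equation $(2T+1)^2-3y^2=1$ with $y=2|Y|$. Its solutions are $y_j=0,1,4,15,56,\dots$ for $j=0,1,2,\dots$, corresponding to the singlet, the doublet, the septet, and so on. They obey $y_{j+1}=4y_j-y_{j-1}$, so that $y_j>3y_{j-1}$.

Consider a term of $V$ made only of these multiplets. Let $n_j$ count its fields of type $j\ge1$ minus their conjugates. Hypercharge conservation and renormalizability require $\sum_jn_jy_j=0$ and $\sum_j|n_j|\le4$. The largest $j$ with $n_j\neq0$ would give $y_j\le3y_{j-1}$, so all $n_j$ vanish. Rephasing the VEVs of one type therefore leaves the vacuum energy unchanged.

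If a type with $j\ge2$ has a VEV, the tangent $p$ to this rephasing satisfies $H(p,p)=0$. It is not an NG direction, because it has no doublet component. This contradicts the positivity of the masses, and case (i) follows.

The third step extends the massless boson of the doublet-septet model [5,6] to arbitrary field content. The loop-induced mass in Ref. [5] is consistent with Result 1, since that scalar is massless at the tree level.

## IV. Heavy Higgs bosons

We now drop the requirement of naturalness, so that sectors with adjusted VEVs are included. We make three assumptions.

**(a) Unitarity.** The high-energy $s$-wave matrix of two-scalar scattering is $-\lambda/32\pi$, acting on symmetric two-index tensors. We require its eigenvalues to be at most $1/2$ in magnitude [13]. With the Frobenius norm, this means

$$|\lambda(S,S')|\le\Lambda\,|S|\,|S'|,\qquad\Lambda=16\pi .\tag{6}$$

**(b) Stability.** The vacuum $x$ is a global minimum of $V$.

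**(c) Mass gap.** All physical scalars other than $h$ have masses at least $M$.

We shift the singlet fields so that $x$ has no singlet component. Below, $C$, $M_*$ and the constants implied by $\mathcal O$ are the same for all Higgs sectors obeying (a)–(c).

**Result 2.** *For $M\ge16\sqrt\pi\,v\simeq7.0$ TeV,*

$$\sum_{T\ge1}\frac{U_{2T}(b)}{2T+1}\,v_T^2\le\frac b3\,v^2,\qquad b=\frac{M^2}{80\pi v^2},\tag{7}$$

*where $U_n(\cosh\beta)=\sinh[(n+1)\beta]/\sinh\beta$. In particular,*

$$\frac{v_T^2}{v^2}\le\frac{2T+1}{5.8}\left(\frac{2.8\ {\rm TeV}}{M}\right)^{4T-2}\qquad(T\ge1).\tag{8}$$

*Moreover, for $M\ge M_*$,*

$$|c^T_{hVV}|\le(Cv/M)^{4T-2}\qquad(T\ge1).\tag{9}$$

The reason is that complexified gauge transformations map the vacuum to complex solutions of the stationary condition. A transformation with imaginary angle $\beta$ amplifies isospin $T$ by about $e^{\beta T}$. Stability keeps the exotic part of such a solution below its doublet part until $e^\beta$ is of order $M^2/v^2$. The exotic VEVs must therefore be correspondingly small. Equations (7) and (8) are derived in Appendix A, and Eq. (9) in Appendix B.

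Let $s^2=1-v_{1/2}^2/v^2$ be the exotic share of $m_W^2$, and let $\sigma$ be the length of the singlet component of $h$. We choose the sign of $h$ so that $h\cdot x>0$.

**Result 3.** *For $M\ge M_*$ and $V=W,Z$,*

$$c_{hVV}=1+\tfrac34s^2-\tfrac12\sigma^2+\mathcal O(v^4/M^4),\tag{10}$$

$$\tfrac34s^2+\tfrac12\sigma^2\le\Delta+\mathcal O(v^4/M^4),\qquad\Delta=\frac{8\pi v^2-3m_h^2}{6M^2}.\tag{11}$$

*Consequently,*

$$|c_{hVV}-1|\le\left(\frac{496\ {\rm GeV}}{M}\right)^2+\mathcal O(v^4/M^4).\tag{12}$$

The derivation is given in Appendix B. For $\sigma=0$, Eq. (10) reproduces the decoupling limit of the GM model [11]. The leading coefficient in Eq. (12) is two thirds of that in Ref. [4] and one third of that in Ref. [9]. Those earlier bounds need neither (b) nor a mass gap for all extra scalars.

## V. Examples

In the following models, $\Phi$ is the doublet written as a real $SO(4)$ vector. The field $X_k$ is a traceless symmetric tensor of rank $k$, which is the representation $(k/2,k/2)$. Square brackets denote the traceless symmetric part, and $V_0=\frac{\lambda_0}4(|\Phi|^2-v_0^2)^2$. All three models have custodial symmetry, so that $\rho=1$.

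First, we show that Result 3 is optimal. Consider the GM fields and a real singlet $S$, with

$$V=V_0+\tfrac12\big|MX_2-\kappa[\Phi\Phi]\big|^2+\tfrac12\big(MS-\kappa'|\Phi|^2\big)^2 .\tag{13}$$

The potential vanishes on one gauge orbit, which is thus the global minimum. The last two terms contribute $J^TJ$ to $H$, where the $10\times14$ Jacobian $J$ obeys $JJ^T\ge M^2$. All ten extra scalars therefore have masses at least $M$. Since $|[\Phi\Phi]|^2=\frac34|\Phi|^4$, condition (a) reads $6\lambda_0+9\kappa^2+12\kappa'^2\le8\pi$. At leading order,

$$m_h^2=2\lambda_0v^2,\qquad s^2=\frac{2\kappa^2v^2}{M^2},\qquad\sigma^2=\frac{4\kappa'^2v^2}{M^2}.$$

Condition (a) then coincides with Eq. (11). Every allowed pair $(s^2,\sigma^2)$ is realized at this order, and both signs in Eq. (12) are attained.

Second, we show that the exponents in Result 2 are optimal. With $X_1=\Phi$ and any $n\ge2$, take

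$$V=V_0+\tfrac12\sum_{k=2}^n\big|MX_k-\kappa[\Phi X_{k-1}]\big|^2 .\tag{14}$$

For a fixed small $\kappa$, conditions (a) and (b) hold, and the extra masses are $M+\mathcal O(v)$. The vacuum has $X_k=(\kappa/M)^{k-1}[\Phi^k]$, so that $v_T\propto M^{1-2T}$ for $2T\le n$. Solving the eigenvalue equation for $h$ in powers of $1/M$ gives $h_T\simeq2T\,x_T/v$. Hence

$$c^T_{hVV}\simeq\tfrac83T^2(T+1)\,v_T^2/v^2\propto M^{2-4T}.$$

We do not impose here the separate limit on multiplet sizes from transverse gauge boson scattering [14].

Third, we show that (b) cannot be replaced by local stability. With $X=(X_2,\dots,X_n)$, take

$$V=V_0+\tfrac12M^2|X|^2-\kappa MX_2\cdot[\Phi\Phi]-\frac{\kappa'M^2}{v}\sum_{k=3}^nX_k\cdot[\Phi X_{k-1}]+\lambda'|X|^4 ,\tag{15}$$

where $\kappa$, $\kappa'$ and $\lambda'$ are small and positive. This potential is bounded from below and satisfies (a). In terms of $MX_k$ it is independent of $M$, apart from the last term, which vanishes as $M^{-4}$. It has a local minimum with $MX_k\simeq\kappa(\kappa'/v)^{k-2}[\Phi^k]$, at which the extra masses are close to $M$. The parameters of $V_0$ fix $v$ and $m_h$. Here $v_T\propto1/M$ for every exotic isospin present. High-energy unitarity and local stability alone thus cannot improve the $M^{-2}$ scaling.

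Finally, Table I compares the limits on the septet VEV. Equation (8) holds in every sector that contains septets and obeys (a)–(c). It is stronger than the limit for the doublet-septet model [10] when $M\ge7.7$ TeV.

| $M$ | 7 TeV | 10 TeV | 20 TeV |
|---|---|---|---|
| Ref. [10] | 2.0 GeV | 1.4 GeV | 0.69 GeV |
| Eq. (8) | 2.8 GeV | 0.47 GeV | 0.015 GeV |

*Table I. Upper limits on the septet VEV.*

## VI. The event rates

Suppose that there is only one doublet, with any number of other multiplets. The Yukawa couplings then scale by $c_{hff}=v\,h\cdot x_{1/2}/v_{1/2}^2$, and Appendix B gives

$$c_{hff}=1-\tfrac14s^2-\tfrac12\sigma^2+\mathcal O(v^4/M^4).\tag{16}$$

Put $\delta_V=c_{hVV}-1$ and $\delta_f=c_{hff}-1$. Up to $\mathcal O(v^4/M^4)$, the allowed region is exactly the triangle

$$\delta_V\ge\delta_f,\qquad\delta_V+3\delta_f\le0,\qquad\delta_V-3\delta_f\le2\Delta ,\tag{17}$$

which is filled by the model (13). A common enhancement $c_{hVV}=c_{hff}>1$ can hide an undetected Higgs width [4]. By Eq. (17), such an enhancement is at most $\mathcal O(v^4/M^4)$.

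Let $R_X$ be the rate of $gg\to h\to X$ divided by its SM value. We rescale the $hgg$ coupling by $c_{hff}$, and neglect the $\gamma\gamma$ and $Z\gamma$ channels in the total width. With $B_V\simeq0.24$ the SM branching fraction into $WW^*$ and $ZZ^*$, the linearized rates are

$$R_{VV}-1=2(1-B_V)\delta_V+2B_V\delta_f,\qquad R_{\tau\tau}-1=2(1+B_V)\delta_f-2B_V\delta_V .$$

Evaluating these at the vertices $(\delta_V,\delta_f)=(0,0)$, $(\Delta,-\Delta/3)$ and $(-\Delta,-\Delta)$, we obtain

$$-2\Delta\le R_{VV}-1\le1.36\,\Delta,\qquad-2\Delta\le R_{\tau\tau}-1\le0 .\tag{18}$$

## VII. Conclusions

We have bounded the $hVV$ couplings in all stable and unitary renormalizable Higgs sectors with $\rho=1$. The contribution of isospin $T$ falls at least as $M^{2-4T}$, and the total deviation is at most $(496\ {\rm GeV}/M)^2$ at leading order. Explicit models attain the exponents and the coefficient. Independently of the heavy masses, a natural enhancement without a massless scalar requires custodial symmetry.

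All of these statements hold at the tree level. Results 2 and 3 concern heavy spectra and do not restrict scalars of a few hundred GeV. The numerical constants in Eqs. (7) and (8) are not claimed to be optimal. We have not evaluated $C$, $M_*$ or the coefficient of the $M^{-4}$ remainder.

## Appendix A: Bound on the VEVs

We write $\epsilon^2=\Lambda v^2/M^2\le1/16$. Let $P_E$ project on $T\ge1$, and put $x_E=P_Ex$. Subscripts $+$ and $-$ denote the integer and half-integer isospin parts. Let $D$ be the four-dimensional span of the gauge orbit of $x_{1/2}$. The dot product is bilinear, while $|p|$ is the Hermitian norm. Equation (6) implies $|\lambda(p_1,p_2,p_3,p_4)|\le\Lambda\prod_i|p_i|$, also for complex vectors.

### 1. The averaged potential

Let $\langle\cdots\rangle$ be the average over $g\in SU(2)_L$. Since $x$ has no singlet part, $\langle gx\rangle=0$ and $|x|\le v$. Define

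$$\Sigma=\langle gx\,(gx)^T\rangle,\qquad\mathcal H=\langle gHg^T\rangle=m^2+\tfrac12\lambda(\Sigma,\cdot,\cdot),\qquad\|p\|^2=\mathcal H(p^*,p).$$

The matrix $\mathcal H$ is positive semidefinite and does not mix different isospins. Every nontrivial real representation has dimension at least three. The eigenvalues of $\Sigma$ are therefore at most $|x|^2/3$, and $|\Sigma|\le v^2/\sqrt3$.

Each $gx$ is a global minimum, so for real $p$

$$\langle V(gx+p)\rangle-V(x)=\tfrac12\|p\|^2+\tfrac16\mu(p,p,p)+\tfrac1{24}\lambda(p,p,p,p)\ge0 .\tag{A1}$$

We will use the discriminant of this polynomial to bound $\mu$, as is done for charge and color breaking minima [15].

For $d=gx-x$, the quartic polynomial $V(x+\tau d)-V(x)$ has double zeros at $\tau=0$ and $1$. It thus equals $\lambda(d,d,d,d)\,\tau^2(1-\tau)^2/24$, which gives $12H(d,d)=\lambda(d,d,d,d)$. Taking $g=-1$, we find

$$3H(x_-,x_-)=\lambda(x_-,x_-,x_-,x_-).\tag{A2}$$

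This relation is of the type used for Higgs mass bounds in Ref. [16]. Averaging over $g$ instead, and using $\langle H(d,d)\rangle=\|x\|^2+H(x,x)$, we find

$$\|x\|^2\le\frac\Lambda{12}\langle|d|^4\rangle=\frac\Lambda3\big(|x|^4+x\cdot\Sigma x\big)\le\frac49\Lambda v^4 .\tag{A3}$$

### 2. The light states

We use Eqs. (17) and (19) of Ref. [9]. Let $a_i$ be the $WW$ couplings of the neutral scalars relative to the SM, and $b_r$ those of the doubly charged scalars in the normalization of that paper. For $\rho=1$, a sum rule and the $W_L^+W_L^-$ element of condition (a) give

$$\sum_ia_i^2-4\sum_rb_r^2=1,\qquad\sum_ia_i^2m_i^2+2\sum_rb_r^2m_r^2\le4\pi v^2 .$$

Since $\sum_ia_i^2=|C_Wx|^2/v^2$, it follows that $x\cdot C_W(C_W-1)x\le\epsilon^2v^2/2$. Exotic multiplets with VEVs have $C_W\ge2$. Also, $\rho=1$ gives $s^2v^2=\sum_{T\ge1}\frac43T(T+1)v_T^2$. Therefore

$$s^2\le\tfrac12\epsilon^2,\qquad|x_E|^2\le\tfrac3{16}\epsilon^2v^2,\qquad v_{1/2}^2\ge\tfrac{31}{32}v^2 .\tag{A4}$$

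Let $\Pi$ project on $h$ and the NG directions, so that $H\ge M^2(1-\Pi)$. The vector $x_-$ is orthogonal to the NG directions. By Eq. (A2), the sine of its angle with $h$ is at most $\epsilon/\sqrt3$. Hence

$$|P_Eh|\le|x_E|/v_{1/2}+\epsilon/\sqrt3<1.02\,\epsilon,\qquad{\rm Tr}\,\Pi P_E=3s^2+|P_Eh|^2<3\epsilon^2 .$$

On $T\ge1$, the eigenvalues of $\langle g\Pi g^T\rangle$ are at least threefold degenerate, so they are less than $\epsilon^2$. On $D$, the form $\mathcal H$ is a multiple of the identity by Schur's lemma, and Eq. (A3) bounds that multiple. We obtain

$$\|p\|^2\ge M'^2|p|^2\quad(p=P_Ep),\qquad\|p\|^2\le\tfrac12\Lambda v^2|p|^2\quad(p\in D),\tag{A5}$$

where $M'^2=\frac{15}{16}M^2$. Both inequalities extend to complex $p$.

### 3. Complex gauge transformations

The next step follows the idea of the Combes-Thomas estimate [17], in which continuation of a group parameter gives exponential decay. For $u\in SU(2)_L$ and $\beta\ge0$, set

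$$z=e^{i\beta t_3/2}ux=z_D+X,\qquad X=P_Ez,\qquad r=|z|,\qquad E=\|X\|.$$

The transformation is complex orthogonal, and $t_3^2=-1$ on $D$. Thus $z\cdot z=|x|^2$, $X\cdot X=|x_E|^2$ and $|z_D|^2=v_{1/2}^2\cosh\beta$.

The gradient of $V$ vanishes for all real gauge angles, so by analyticity it vanishes at $z$. Contracting it with $X^*$ gives

$$E^2=-\tfrac12\mu(z,z,X^*)-\tfrac16\lambda(z,z,z,X^*)+\tfrac12\lambda(\Sigma,X,X^*).\tag{A6}$$

To bound the first term, insert $p=\tau\,(e^{i\alpha}z+e^{2i\alpha+i\gamma}X+{\rm c.c.})$ in Eq. (A1) and average over $\alpha$. For a suitable $\gamma$, the averages of $\|p\|^2/\tau^2$, $\mu(p,p,p)/\tau^3$ and $\lambda(p,p,p,p)/\tau^4$ are

$$2(\|z\|^2+E^2),\qquad6|\mu(z,z,X^*)|,$$

$$6\lambda(z,z^*,z,z^*)+24\lambda(z,z^*,X,X^*)+6\lambda(X,X^*,X,X^*).$$

Positivity for all real $\tau$ requires the square of the second to be at most three times the product of the other two. The symmetric part of $q\otimes q^*$ has squared norm $n_q^2=(|q|^4+|q\cdot q|^2)/2$. Equation (6) therefore gives

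$$|\mu(z,z,X^*)|^2\le\Lambda\,(\|z\|^2+E^2)\,(n_z^2+4n_zn_X+n_X^2).\tag{A7}$$

We claim that $|X|^2<|z_D|^2/3$ whenever $\cosh\beta\le b=1/(5\epsilon^2)$. This holds at $\beta=0$ by Eq. (A4). If it fails later, continuity gives a point with $|X|^2=|z_D|^2/3$. At that point,

$$|X|=r/2,\qquad E\ge M'r/2,\qquad\Lambda r^2/M^2\le4/15 .$$

Equation (A5) gives $\|z\|^2+E^2\le2.1E^2$. Using $|x|^2\le\min(r^2,v^2)$ and $|x_E|^2\le\min(r^2,v^2)/4$, we also have

$$n_z^2\le\tfrac12r^2(r^2+v^2),\qquad n_X^2\le\tfrac1{32}r^2(r^2+v^2).$$

The last factor in Eq. (A7) is thus at most $\frac{33}{32}r^2(r^2+v^2)$. Dividing Eq. (A6) by $E^2$ yields

$$1\le\sqrt{2.1\cdot\frac{33}{32}\cdot\frac{\Lambda(r^2+v^2)}{M'^2}}+\frac{\Lambda r^2}{3M'^2}+\frac{\Lambda v^2}{2\sqrt3\,M'^2}\le0.873+0.095+0.020<1 .$$

This contradiction proves the claim.

At $\cosh\beta=b$ we now have $|X|^2\le bv^2/3$ for every $u$. By Schur's lemma, the average over $u$ of the isospin-$T$ part of $|X|^2$ is

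$$\frac{v_T^2}{2T+1}\sum_{j=-T}^{T}e^{2j\beta}=\frac{U_{2T}(b)}{2T+1}\,v_T^2 .\tag{A8}$$

This proves Eq. (7). Since $b\ge16/5$, we have $U_{2T}(b)\ge e^{2T\beta}\ge(1.949\,b)^{2T}$, which gives Eq. (8).

## Appendix B: Composition of the SM-like Higgs boson

We set $v=1$ and take $M$ larger than a sufficiently large absolute constant. Equation (A1) implies $\mu(p,p,p)^2\le3\Lambda\|p\|^2|p|^4$. Polarizing this for three unit vectors and then rescaling gives

$$|\mu(p,q,w)|\le C\big(\|p\|\,|q|\,|w|+|p|\,\|q\|\,|w|+|p|\,|q|\,\|w\|\big).\tag{B1}$$

This extends to complex vectors by separating real and imaginary parts. The stationary condition and the eigenvalue equation for $h$ are

$$\mathcal Hx+\tfrac12\mu(x,x,\cdot)=-\ell+\tfrac12\lambda(\Sigma,x,\cdot)-\tfrac16\lambda(x,x,x,\cdot),\tag{B2}$$

$$\mathcal Hh+\mu(x,h,\cdot)=m_h^2h+\tfrac12\lambda(\Sigma,h,\cdot)-\tfrac12\lambda(x,x,h,\cdot).\tag{B3}$$

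By Eq. (A3), $\|x\|=\mathcal O(1)$. Contracting Eq. (B3) with $h$ gives $\|h\|^2=\mathcal O(1+\|h\|)$, so $\|h\|=\mathcal O(1)$ as well.

### 1. Components of high isospin

Take $\cosh\beta=b'=\eta M^2$, where $\eta\le1/80\pi$ is a small absolute constant. Appendix A gives $r=\mathcal O(\sqrt{b'})$, and $r\ge|x|$ is bounded away from zero. Equations (A6) and (A7) then give $E^2=\mathcal O(r^2E+r^4)$, so that $\|z\|=\mathcal O(r^2)$.

By analyticity, Eq. (B3) also holds with $x$ replaced by $z$ and $h$ by $k=e^{i\beta t_3/2}uh$. Contract it with $k_E^*$, where $k_E=P_Ek$. Equations (B1) and (A5) give

$$\|k_E\|=\mathcal O\big(r|k|+r\|k\|/M\big).$$

The singlet and doublet parts of $k$ are $\mathcal O(\sqrt{b'})$ in both norms. Therefore

$$\|k_E\|\le Cr\sqrt{b'}+C(r/M)\|k_E\| .$$

Since $r/M=\mathcal O(\sqrt\eta)$, we can fix $\eta$ so that the last term is absorbed on the left. It follows that $|k_E|^2=\mathcal O(b')$. Averaging over $u$ as in Eq. (A8) gives $|h_T|^2\le C(2T+1)\,b'^{\,1-2T}$. Now $|c^T_{hVV}|\le4T(T+1)|h_T|v_T$. Together with Eq. (8), this proves Eq. (9), since the polynomial factor in $T$ can be absorbed into $C^{4T-2}$.

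### 2. The leading terms

Let $e=x_{1/2}/v_{1/2}$. Appendix A shows that $|h-e|$, $|x_+|$ and $|h_+|$ are $\mathcal O(M^{-1})$. The trace of $\Pi$ over the orthogonal complement $D^\perp$ is thus $\mathcal O(M^{-2})$, and $\|p\|^2\ge M^2|p|^2/2$ on $D^\perp$.

First consider $\delta=h_--x_-$. Its component along $e$ is $\mathcal O(M^{-2})$. So are its other components in $D$, because $h\cdot t_ax_{1/2}=-h\cdot t_ax_E$. Hence $|\delta|=\mathcal O(M^{-2}+\|\delta\|/M)$.

Subtract Eq. (B2) from Eq. (B3) and contract with $\delta$. Invariance under $g=-1$ forces each $\mu$ term to contain one factor $x_+$ or $h_+$. Equation (B1) gives $\|\delta\|^2=\mathcal O(|\delta|+\|\delta\|/M)$. Combining the two estimates, we find

$$\|\delta\|=\mathcal O(M^{-1}),\qquad|\delta|=\mathcal O(M^{-2}).\tag{B4}$$

Next consider $y=P_E(h_+-2x_+)$. Subtract twice Eq. (B2) from Eq. (B3) and contract with $y$. The singlet $\ell$ drops out, and every other term from the right-hand sides contains $x_+$ or $h_+$. Thus

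$$\|y\|^2=-\mu(x_-,\delta,y)-\mu(x_+,h_+-x_+,y)+\mathcal O(|y|/M).$$

By Eqs. (B1), (B4) and (A5), the right-hand side is $\mathcal O(\|y\|/M^2)$. Hence $|y|=\mathcal O(M^{-3})$.

Equation (8) shows that $|x_--x_{1/2}|$ and $|C_V(x_--x_{1/2})|$ are $\mathcal O(M^{-2})$, and that $|C_Vx_+|=\mathcal O(M^{-1})$. It also shows that isospins $T\ge3/2$ contribute only $\mathcal O(M^{-4})$ to $s^2$. Up to $\mathcal O(M^{-4})$, we therefore have

$$|x_+|^2=\tfrac38s^2,\qquad|h_+|^2=\tfrac32s^2+\sigma^2,\qquad h\cdot e=1-\tfrac12|h_+|^2,$$

$$h_+\cdot C_Vx_+=2s^2,\qquad h_-\cdot C_Vx_-=\big(1-\tfrac12s^2\big)\,h\cdot e .$$

Adding the last two expressions gives Eq. (10). Dividing $h\cdot e$ by $v_{1/2}=\sqrt{1-s^2}$ gives Eq. (16).

Finally, gauge invariance implies $\lambda(p,p,p,p)=\lambda_D|p|^4$ on $D$. The projector $P_D$ on $D$ has $\lambda(P_D,P_D)=8\lambda_D$ and $|P_D|^2=4$, so Eq. (6) gives $\lambda_D\le8\pi$. Equation (A2) then implies

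$$H(x_-,x_-)\le\frac{8\pi}3+\mathcal O(M^{-2}).$$

On the other hand, $(h\cdot x_-)^2\le(1-|h_+|^2)|x_-|^2$, so condition (c) gives

$$H(x_-,x_-)\ge m_h^2(h\cdot x_-)^2+M^2|x_-|^2|h_+|^2=m_h^2+M^2|h_+|^2+\mathcal O(M^{-2}).$$

Comparing the two inequalities proves Eq. (11).
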